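\documentclass{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\str}{str}
\newcommand{\Edge}{\mathit{Edge}}
\newcommand{\Flag}{\mathit{Flag}}
\newcommand{\Cycle}{\mathit{Cycle}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\hZ}{\widehat{Z}}

\begin{document}

\title{The Casimir square and cocycles on stable ribbon graphs.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barannikov constructed a cocycle of the stable ribbon graph complex from a
$\mathbb{Z}/2\mathbb{Z}$-graded associative algebra with an odd scalar product
and a homotopy invertible odd derivation $I$, where $I^{2}$ need not vanish. We
give a short proof that his cochain is closed. The vertex tensors are rewritten
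as products of single traces, tied together by copies of one central tensor,
the square of the Casimir tensor. Every contraction of an edge then follows
from the dual basis identity, and the genus of a vertex becomes the first Betti
number of an auxiliary graph. The proof is self-contained, includes the signs,
and does not require a unit.
\end{abstract}

\maketitle

\section*{Introduction}

Kontsevich \cite{K} proposed a construction of cohomology classes on moduli
spaces of curves from contractible differential algebras with odd scalar
product. Barannikov \cite{B2} allowed odd derivations $I$ with $I^{2}\neq0$ and
attached a weight $\hZ(G)$ to every oriented \emph{stable ribbon} graph $G$.
His main theorem \cite[\S9]{B2} states that these weights form a cocycle,
\[
d\hZ=0 .
\]
This note gives a simpler proof of that theorem under the same hypotheses, see
theorem \ref{main}. The relation of the graph complex with compactified moduli
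spaces \cite{B1} and the application to $\psi$-classes \cite[\S12]{B2} play no
role here.

\subsection{Overview of the argument.}

As in \cite{B2}, the theorem follows by the Leibniz rule from one statement:
placing the Casimir tensor $C$, inverse to the scalar product, on an edge
contracts this edge. The work lies in this statement.

The flags at a vertex are arranged in several cycles, and the vertex has a
genus. Its tensor in \cite{B2} is the trace of one long word. One cycle is
singled out, the others are enclosed in pairs of dual basis vectors, and each
handle contributes four more letters. One has to show that the result does not
depend on how the word is written, and to restore its shape after each kind of
contraction.

We use instead a formula with one trace for each cycle,
\[
l(z_{1}w_{1})\cdots l(z_{b}w_{b}).
\]
Here $w_{j}$ is the product of the inputs along the $j$-th cycle and $z_{j}$ is
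central. The $z_{j}$ come from copies of $K=C^{2}$ placed on the edges of an
auxiliary graph whose nodes are the cycles. Only the components of this graph
and their Betti numbers matter, and these are the vertices of $G$ and their
genera.

The symmetries of this formula are evident, and contractions preserve its
shape. An edge between two cycles identifies two nodes, by the dual basis
identity. An edge within one cycle attaches a leaf, by the same identity read
backwards. The contraction which creates a handle needs no computation of its
own: identifying two nodes of a connected graph raises its Betti number by one.

\subsection{Earlier proofs and sources.}

Besides the direct computation in \cite[\S\S7--9]{B2}, there is an approach
through modular operads, indicated in \cite{B2} and developed for $I^{2}=0$ by
Chuang and Lazarev \cite{CL1}; see also Hamilton \cite{H}. It rests on the
identification of the modular envelope of the associative operad with an operad
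of surfaces. In the untwisted case this identification has combinatorial proofs
by Doubek \cite{D} and Markl \cite{M}. We use none of these results.

The algebraic facts in section \ref{sec:casimir} are known in substance. The
Casimir tensor intertwines the two factors of $A\otimes A$, so its square is
central: see \cite[Lemma 1]{JL} for ungraded algebras, and \cite[\S3]{SS} for
the graded intertwining relation. Identity \eqref{S} is a form of the Cardy
condition \cite{MS}. The sliding in proposition \ref{prop:links} is the familiar
normal form argument for commutative Frobenius algebras \cite{Ko}. Our
contribution is to use $K$ as a second kind of edge in the weights of stable
ribbon graphs.

\subsection*{Plan of the paper}

Section \ref{sec:casimir} contains the identities for $C$ and $K$, and section
\ref{sec:complex} recalls the graph complex. The weights are rewritten in
section \ref{sec:weights}, and the theorem is proved in sections
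\ref{sec:contraction}--\ref{sec:boundary}. Section \ref{sec:compl}, which is
not needed for the proof, shows that the class of $\hZ$ is independent of the
homotopy and that the hypothesis \eqref{T} is automatic for unital algebras.

\subsection*{Notations.}

Let $A$ be a finite-dimensional $\mathbb{Z}/2\mathbb{Z}$-graded associative
algebra, not necessarily unital, over a field $k$ of characteristic zero. Its
graded centre is $Z(A)$. Let $g$ be a nondegenerate odd symmetric form on $A$
with $g(xy,z)=g(x,yz)$. We fix an odd derivation $I$ and an odd operator $\tI$
such that
\[
g(Ix,y)=-(-1)^{\bar x}g(x,Iy),\qquad g(\tI x,y)=(-1)^{\bar x}g(x,\tI y),\qquad
I\tI+\tI I=1,
\]
and we assume that
\begin{equation}
\str(y\mapsto xy)=0\quad\text{for all }x\in A. \tag{T}\label{T}
\end{equation}
These are the hypotheses of \cite{B2}. Tensor products obey the Koszul rule,
and $I$ acts on tensors by the Leibniz rule. The \emph{trace}
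$l(y_{1}\cdots y_{n})$ is an abbreviation for $g(y_{1}\cdots y_{n-1},y_{n})$.
It will occur only with $n\geq2$.

Signs are handled by the ``even rules'' of \cite{DM}. Let $R$ be a Grassmann
algebra on infinitely many generators, and extend all maps to $A\otimes R$ by
right $R$-linearity. A \emph{point} is an even element of $A\otimes R$.
Multilinear maps are determined by their values on points, so we define them
and check identities on points. For points $u,w$ we have $l(uw)=l(wu)$, and
this element of $R$ is odd. Thus \emph{traces are cyclic and anticommute with
each other}.

An even two-tensor $T$ is written $T'\otimes T''$. An expression containing the
legs $T',T''$ means the value on $T$ of the bilinear map that the expression
defines on points. Finally, $\eps$ and $\tilde\eps$ are generators of $R$ which
occur nowhere else, so that they can be cancelled.

\section{The Casimir tensor and its square.}\label{sec:casimir}

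Choose bases $\{p_{i}\}$ of $A_{0}$ and $\{q_{i}\}$ of $A_{1}$ with
$g(p_{i},q_{j})=\delta_{ij}$. In the algebra $A\otimes A$ put
\[
C=\sum_{i}(p_{i}\otimes q_{i}-q_{i}\otimes p_{i}),\qquad K=C^{2}.
\]
The tensor $C$ is odd, antisymmetric and independent of the bases. Hence $K$ is
even and symmetric. We also use the even tensors $\tilde c=\tilde\eps C$ and
\[
c=\eps C=\sum_{i}(q_{i}\eps\otimes p_{i}-p_{i}\otimes q_{i}\eps),
\]
which satisfy $c\tilde c=\tilde\eps\eps K$.

\begin{proposition}
For all points $u,w$,
\begin{align}
l(uc')\,l(wc'')&=\eps\,l(uw),\label{J}\\
l(uc'wc'')&=\eps\,l(uK')\,l(wK''),\label{S}\\
c'c''=c''c'&=0.\label{N}
\end{align}
\end{proposition}

\begin{proof}
The expansion of $w$ in the basis reads $c'\,l(wc'')=-w\eps$. Multiplying by
$u$ and taking the trace gives \eqref{J}. Now read \eqref{J} backwards, with
$\tilde c$ in place of $c$ and with the points $uc'$, $wc''$:
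\[
\tilde\eps\,l(uc'\,wc'')=l(uc'\tilde c')\,l(wc''\tilde c'')
=\tilde\eps\eps\,l(uK')\,l(wK'').
\]
This is \eqref{S}. Lastly
$g\bigl(x,\sum_{i}(p_{i}q_{i}-q_{i}p_{i})\bigr)=\str(y\mapsto xy)$, so
\eqref{N} restates \eqref{T}.
\end{proof}

\begin{proposition}\label{prop:K}
The tensor $K$ lies in $Z(A)\otimes Z(A)$, and for every central point $z$
\begin{equation}
zK'\otimes K''=K'\otimes zK''.\label{B}
\end{equation}
\end{proposition}

\begin{proof}
For points $u,w,y$, identity \eqref{J} gives
\[
l(uc'y)\,l(wc'')=\eps\,l(yuw)=l(uc')\,l(wyc'').
\]
Since $g$ is nondegenerate, $c(y\otimes1)=(1\otimes y)c$. By antisymmetry also
$c(1\otimes y)=(y\otimes1)c$. Hence $c\tilde c$ commutes with $y\otimes1$ and
$1\otimes y$, which is the first claim. For central $z$ we get
$(z\otimes1)c=(1\otimes z)c$, and multiplication by $\tilde c$ gives \eqref{B}.
\end{proof}

\section{The stable ribbon graph complex.}\label{sec:complex}

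\begin{definition}
A \emph{stable ribbon graph} $G$ consists of a finite set of flags paired into
edges, a permutation of the flags, a partition of the set of its cycles into
vertices, and a genus $\gamma_{v}\geq0$ for each vertex $v$. The number of
cycles at $v$ is denoted by $b_{v}$, and $b=\sum_{v}b_{v}$. Stability means
that a vertex with $b_{v}=1$ and $\gamma_{v}=0$ has at least three flags.

An \emph{orientation} of $G$ is an orientation of
$k^{\Cycle(G)}\oplus k^{\Flag(G)}$. As in \cite{CV}, we specify it by ordering
the cycles and directing the edges. Exchanging two cycles or reversing an edge
turns $G$ into $-G$.
\end{definition}

Let $e$ be an edge directed from the flag $f$ to the flag $f'$. List first the
cycles which meet $e$. The oriented graph $G/e$ is obtained by one of the rules
\begin{equation}
\text{join: }\ (uf)(wf')\cdots\mapsto(uw)\cdots,\qquad
\text{split: }\ (ufwf')\cdots\mapsto(u)(w)\cdots,\label{rules}
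\end{equation}
where $u,w$ are words in the flags. The other cycles keep their order and the
other edges keep their directions. The result does not depend on which
direction of $e$ is used to present the orientation of $G$.

A join between two vertices merges them and adds their genera. A join within
one vertex raises its genus by one. After a split both cycles stay at the same
vertex, with the same genus. If an empty cycle would appear, then $G/e=0$.

The complex is spanned by the isomorphism classes of connected oriented graphs,
with $DG=\sum_{e}G/e$. The dual differential is $d\Phi=\Phi\circ D$.

\begin{remark}
This is the complex of \cite[\S6]{B2}, with three points made explicit. First,
the increase of the genus is misprinted in \S6.1 there, and we follow \S8.3.
Second, an empty cycle appears when $e$ alone bounds a puncture. This is
mentioned in \cite{B2} for two neighbouring flags, and it also happens when two
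cycles of length one are joined. Third, the induced orientation is written out
in \cite{B2} only for ordinary ribbon graphs, and \eqref{rules} fixes it in
general. Another choice of sign for any of the three kinds of contraction only
multiplies the generators, and with them the weights, by signs.
\end{remark}

\section{Weights and links.}\label{sec:weights}

Attach a point $x_{f}$ to every flag $f$, and let $w_{j}$ be the product of
these points along the $j$-th cycle. We use the same letter for a word in the
flags and for the corresponding product. Put
\[
\theta(w)=\sum_{i}(p_{i}wq_{i}-q_{i}wp_{i}),\qquad h=K'K'',\qquad
P=(\tI\otimes1)C .
\]
The adjointness conditions on $I$ and $\tI$ say that $IC=0$ and
$(1\otimes\tI)C=(\tI\otimes1)C$. Therefore the propagator $P$ is even and
antisymmetric, and
\begin{equation}
IP=\bigl((I\tI+\tI I)\otimes1\bigr)C-(\tI\otimes1)IC=C.\label{IP}
\end{equation}

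\begin{definition}[{\cite[\S7]{B2}}]
List the cycles of $G$ vertex by vertex. For a vertex with cycles
$w_{1},\ldots,w_{r}$, where $r=b_{v}$, put
\begin{equation}
\alpha_{v}=l\bigl(\theta(w_{1})\cdots\theta(w_{r-1})\,w_{r}\,h^{\gamma_{v}}\bigr).
\label{alphav}
\end{equation}
The product $\alpha_{G}=\prod_{v}\alpha_{v}$ is a linear form on
$A^{\otimes\Flag(G)}$ of parity $b$. The \emph{weight} of $G$ is
\[
\hZ(G)=\alpha_{G}\bigl(P^{\otimes\Edge(G)}\bigr),
\]
where the first leg of $P$ is placed at the initial flag of each edge.
\end{definition}

In \cite{B2} these tensors are written on $\Pi A$. Moving the parity shifts
out, as prescribed there, gives the formulas above. The sign in $h$ is
discussed in subsection \ref{sec:sign}.

\subsection{One trace for each cycle.}

\begin{definition}
A \emph{linking} of $G$ is a graph $L$, possibly with loops and multiple edges,
whose nodes are the cycles of $G$ and whose connected components are the
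vertices of $G$, the component $v$ having first Betti number $\gamma_{v}$. The
edges of $L$ are called \emph{links}. Place a copy of $K$ on every link, with
one leg at each end. Let $z_{j}$ be the product of the legs at the $j$-th
cycle, omitted if there are none, and put
\[
\alpha_{L}=l(z_{1}w_{1})\cdots l(z_{b}w_{b}).
\]
\end{definition}

The links need no order or direction, because $K$ is even and symmetric and its
legs are central. Clearly $\alpha_{L}$ is cyclic in each word and alternating
in the cycles. By stability, a cycle which meets no link has at least three
flags.

\begin{proposition}\label{prop:links}
$\alpha_{L}=\alpha_{G}$ for every linking $L$. In particular $\hZ(G)$ depends
only on the oriented graph $G$.
\end{proposition}

\begin{proof}
By \eqref{B}, sliding an end of one link along another link does not change
$\alpha_{L}$. In each component choose a spanning tree, rooted at the last
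cycle. Slide both ends of the $\gamma_{v}$ remaining links to the root. Then
slide the inner end of each link of the tree to the root, starting with the
most distant links. The component becomes a star with $\gamma_{v}$ loops at its
centre, and contributes
\begin{equation}
l(w_{1}K_{1}')\cdots l(w_{r-1}K_{r-1}')\;
l(K_{1}''\cdots K_{r-1}''\,w_{r}\,h^{\gamma_{v}}).\label{star}
\end{equation}
Now substitute $c'wc''=\eps\theta(w)$ in \eqref{S}. Taking $\eps$ out of the
trace on the left and exchanging the two traces on the right each cost a sign.
Since $K$ is symmetric, we obtain
\begin{equation}
l(\theta(w)\,u)=l(wK')\,l(K''u)\label{theta}
\end{equation}
for points $w,u$, and by linearity for all $u\in A\otimes R$. Applied $r-1$
times, this turns \eqref{alphav} into \eqref{star}.
\end{proof}

\subsection{The sign in the handle factor.}\label{sec:sign}

In dual bases with $g(e^{\mu},e_{\nu})=\delta^{\mu}_{\nu}$ we have
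\[
h=\sum_{\mu,\nu}(-1)^{\overline{e^{\mu}}\,\overline{e^{\nu}}+\overline{e^{\mu}}}\,
e^{\mu}e^{\nu}e_{\mu}e_{\nu}.
\]
The formula printed in \cite{B2} lacks the factor $(-1)^{\overline{e^{\mu}}}$,
but it defines the same element. Indeed, the two versions differ by
$2\sum_{i}q_{i}\theta(p_{i})$. Choose $\{p_{i}\}$ to contain a basis of
$A_{0}\cap[A,A]$, where $[A,A]$ is the span of the graded commutators. If
$p_{i}\in[A,A]$, then $\theta(p_{i})=0$ by \eqref{theta}, since $K'$ is
central. Otherwise $q_{i}$ is orthogonal to $[A,A]$, hence central, and so
$q_{i}^{2}=0$. Then, for odd $x$, the number $g(x,q_{i}\theta(p_{i}))$ is the
supertrace of the operator $y\mapsto xq_{i}yp_{i}$, whose square is zero. Thus
$q_{i}\theta(p_{i})=0$ in both cases.

\section{Contraction of an edge.}\label{sec:contraction}

Write $C_{e}$ for the tensor $C$ placed on the directed edge $e$.

\begin{proposition}\label{prop:contraction}
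For every edge $e$ of $G$ and every tensor $T$ on the remaining flags,
\[
\alpha_{G}(C_{e}\otimes T)=(-1)^{b}\,\alpha_{G/e}(T),
\]
where the right side is zero if $G/e=0$.
\end{proposition}

\begin{proof}
Take any linking $L$ of $G$, list the cycles as in \eqref{rules}, and
substitute $c=\eps C$ for $x_{f}\otimes x_{f'}$ in $\alpha_{L}$. Since
$\alpha_{L}$ has parity $b$, we must show that the result is
$\eps\,\alpha_{G/e}$.

For a join, \eqref{J} gives
\[
l(z_{1}uc')\,l(z_{2}wc'')\cdots=\eps\,l(z_{1}z_{2}uw)\cdots,
\]
so two nodes of $L$ are identified. If they lie in different components, these
components merge and their Betti numbers add. If they lie in one component, its
Betti number grows by one. For a split, \eqref{S} gives
\[
l(z_{1}uc'wc'')\cdots=\eps\,l(z_{1}uK')\,l(wK'')\cdots,
\]
so a leaf is attached to $L$, and no Betti number changes. If no cycle is
empty, we have in both cases a linking of $G/e$, and proposition
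\ref{prop:links} applies.

Suppose that an empty cycle appears. In a split, $c'$ and $c''$ are then
cyclically adjacent up to a central factor, and the trace vanishes by
\eqref{N}. In a join we are left with a factor $l(z_{1}z_{2})$, where $z_{1}$
and $z_{2}$ are both present by stability. If this factor consists of whole
copies of $K$, it vanishes because $K$ is even and $l$ is odd. Otherwise some
link leads to a third cycle, and the product contains $l(zK')\,l(yK'')$ with
$z$ central. This vanishes too, since by \eqref{S} and \eqref{N}
\[
\eps\,l(zK')\,l(yK'')=l(zc'yc'')=l(c''c'zy)=0.\qedhere
\]
\end{proof}

\section{The cochain $\hZ$ is closed.}\label{sec:boundary}

\begin{theorem}[{Barannikov \cite[\S9]{B2}}]\label{main}
For all data $(A,g,I,\tI)$ as in the Notations, $d\hZ=0$.
\end{theorem}

\begin{proof}
The form $\alpha_{G}=\alpha_{L}$ is composed of the multiplication, the form
$g$ and the tensor $C$. Each of these is invariant under $I$, so
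$\alpha_{G}\circ I=0$. By \eqref{IP} and proposition \ref{prop:contraction},
\[
0=\alpha_{G}\bigl(I\,P^{\otimes\Edge(G)}\bigr)
=\sum_{e}\alpha_{G}\bigl(C_{e}\otimes P^{\otimes\Edge(G)\setminus e}\bigr)
=(-1)^{b}\sum_{e}\hZ(G/e).\qedhere
\]
\end{proof}

\section{Two complements.}\label{sec:compl}

\subsection{The choice of $\tI$.}

In \cite[\S11]{B2} the class of $\hZ$ is shown to be constant under
infinitesimal deformations of $\tI$ subject to $\tI^{2}=0$. For the case
$I^{2}=0$ see \cite{CL2}. The usual interpolation argument gives the general
statement.

\begin{proposition}
The cohomology class of $\hZ$ does not depend on $\tI$.
\end{proposition}

\begin{proof}
Let $P_{0},P_{1}$ be the propagators of two choices $\tI_{0},\tI_{1}$, and put
$Y=P_{1}-P_{0}$. Then $IY=0$ by \eqref{IP}. The operator
$H=\frac12(\tI_{0}\otimes1+1\otimes\tI_{0})$ satisfies $IH+HI=1$ on
$A\otimes A$. Hence $Y=IQ$, where $Q=HY$ is odd and antisymmetric. Let
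$\hZ_{t}$ be the cochain with propagator $P_{t}=P_{0}+tY$, and put
\[
W_{t}(G)=\alpha_{G}(S_{t}),\qquad
S_{t}=\sum_{e}Q_{e}\otimes P_{t}^{\otimes\Edge(G)\setminus e}.
\]
Since $IP_{t}=C$, proposition \ref{prop:contraction} gives
\[
0=\alpha_{G}(IS_{t})=\tfrac{d}{dt}\hZ_{t}(G)+(-1)^{b}\,W_{t}(DG).
\]
Both terms vanish by parity when $b$ is odd. Therefore
$\hZ_{1}-\hZ_{0}=-d\int_{0}^{1}W_{t}\,dt$, where the integrand is polynomial in
$t$ on each graph.
\end{proof}

\subsection{The trace condition.}

\begin{proposition}
If $A$ has a unit, then \eqref{T} follows from the other hypotheses.
\end{proposition}

\begin{proof}
The element $\xi=\tI(1)$ satisfies $I\xi=1$. So the odd operator
$\rho(y)=(-1)^{\bar y}y\xi$ satisfies $I\rho+\rho I=1$. It suffices to check
\eqref{T} for even $x$, and we may assume that $k$ is algebraically closed.
Left multiplication by $x$ commutes with $\rho$. Hence so does the projector
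$\pi$ onto any of its generalized eigenspaces. Then
$\pi=(\pi I)\rho+\rho(\pi I)$ is a graded commutator, and $\str\pi=0$. The
supertrace in \eqref{T} is a linear combination of the numbers $\str\pi$.
\end{proof}

\end{document}
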